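\documentclass[conference,a4paper]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath,bm}

\newcommand{\bx}{\bm{x}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Su}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pe}{\mathsf{P}_{\text{e}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\sloppy

\title{A Square Root Law for the Reliability Function of Discrete Memoryless Channels at Low Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the reliability function $E(R)$ of every discrete memoryless channel with positive capacity and no zero-error capacity has infinite slope at $R=0$. For almost all such channels, and for all those with at most six inputs, $E(0^+)-E(R)$ lies between constant multiples of $\sqrt{R/\log(1/R)}$ and $\sqrt R$. The expurgated bound thus has the right order, up to the logarithmic factor. The main tool is a symmetrization lemma that allows spectral bounds on the Bhattacharyya distance to be used for channels that are not pairwise reversible. For representations with non-negative inner products, it also turns Dalai's Elias bound for channels with a zero-error capacity into a bound on the reliability function.
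\end{abstract}

\section{Introduction}
On a discrete memoryless channel (DMC), the error probability of the best codes of length $n$ and rate $R$ behaves as
\[
\Pe\approx e^{-nE(R)},
\]
and a long-standing problem is to describe the reliability function $E(R)$ at low rates. When the zero-error capacity $C_0$ vanishes, Shannon, Gallager and Berlekamp \cite{sgb} determined the limit $E(0^+)$. The next question is how fast $E(R)$ moves away from this value.

Gallager's expurgated bound \cite{gallager} gives $E(0^+)-E(R)=O(\sqrt R)$. For binary-input channels, this is matched up to a logarithmic factor by the bound of McEliece and Omura \cite{mo}, which rests on the linear programming bound \cite{mrrw}. For general channels, the low rate converses known to us are the straight line bound of \cite{sgb} and the Elias-type bound of Blahut \cite{blahut}, repaired and extended by Bondaschi and Dalai \cite{bd}. Both give a decrease that is only linear in $R$. Dalai \cite{dalai13,dalai14} obtained spectral bounds on the Bhattacharyya distance of codes for arbitrary channels, also with $C_0>0$, by extending the method of Lov\'asz \cite{lovasz}. As he points out, however, they translate directly into bounds on $E(R)$ only under a symmetry assumption such as pairwise reversibility.

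In this paper, we show how to use spectral arguments without that assumption. For every DMC with positive capacity and $C_0=0$, we prove that
\begin{equation}
E(0^+)-E(R)\geq c\left(\frac{R}{\log(1/R)}\right)^{3/4}
\label{eq:intro}
\end{equation}
for some $c>0$ and all small $R$. Hence no bound with a finite slope is tight near $R=0$, for any of these channels. Under a mild regularity condition, the exponent $3/4$ can be replaced by $1/2$, so that
\[
E(0^+)-E(R)=R^{1/2+o(1)}.
\]
The condition holds for almost every channel, for every channel with at most six inputs, and for the non-negative definite channels of Jelinek \cite{jelinek}. For channels with $C_0>0$, we obtain a version of the main theorem of \cite{dalai14} in which the reliability function replaces the distance.

\section{Low Rate Bounds}
The converses in \cite{sgb,mo,blahut,bd} look for two close codewords, and then bound the probability of confusing one with the other. Closeness is measured by the Bhattacharyya distance
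\[
d(x,x')=-\log\sum_y\sqrt{W(y|x)W(y|x')},
\]
where $W$ is the channel. Two difficulties arise with more than two inputs.

First, the distance need not determine the error exponent of a pair. It does so when the joint composition of the two codewords is symmetric, but in general the exponent can be up to twice as large. Second, $d$ need not be a squared Euclidean distance, so that bounds for spherical codes \cite{kl} do not apply to it.

Neither difficulty affects the Plotkin and Elias arguments. These average the distance over \emph{all} pairs in a set of codewords, and a set of large constant size is enough. One can therefore pass to a small subset in which the pairs are nearly symmetric, either by Berlekamp's procedure \cite{sgb} or by a Ramsey-type theorem of Koml\'os \cite{komlos}, as in \cite{blinovsky,bd}. The gain of order $\sqrt{R/\log(1/R)}$ in the linear programming bound is of a different nature. It may come from an exponentially small fraction of the pairs, and it is lost in a subset of constant size.

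We keep an exponentially large code, and symmetrize the \emph{weights} used in the average. We show that if the weights form a positive semidefinite matrix with non-negative entries, then a constant fraction of the total weight lies on pairs whose error exponent is close to their distance. As weights we use the transition probabilities of the square root measurement, which Alrabiah and Guruswami \cite{ag} recently used to rederive and improve the bounds of \cite{mrrw}. For the second difficulty, we show that a code with exponent close to $E(0^+)$ has a large subcode on which $d$ is nearly dominated by a suitable Euclidean distance.

The next section gives the notation and the symmetrization lemma. Section \ref{sec:bound} derives the bounds, and Section \ref{sec:analysis} discusses their scope.

\section{Balanced Pairs and the Basic Lemma}
Let $\X$ be the input alphabet and $q=|\X|$. Logarithms are natural. We set $E(R)=\limsup_n-\frac1n\log\Pe(n,R)$, where $\Pe(n,R)$ is the least maximal error probability of a code with at least $e^{nR}$ codewords. Discarding half of the codewords changes nothing below, so the results also hold for the average error probability. The letters $c$ and $B$ denote positive constants that depend only on $W$ and may change from line to line.

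For a function $f$ on $\X\times\X$ and sequences $\bx,\bx'\in\X^n$, we write
\[
f(\bx,\bx')=\frac1n\sum_{i=1}^nf(x_i,x_i').
\]
For vectors $z,z'\in\mathbb R^{\X}$ we write $f(z,z')=\sum_{x,x'}z(x)z'(x')f(x,x')$, and we identify a symbol with the distribution concentrated on it.

If $d(x,x')<\infty$, consider the output distribution $Q_{x,x'}(y)=e^{d(x,x')}\sqrt{W(y|x)W(y|x')}$ and define
\[
a(x,x')=\sum_yQ_{x,x'}(y)\log\frac{W(y|x)}{W(y|x')},
\]
the sum being over the support of $Q_{x,x'}$. If $d(x,x')=\infty$, set $a(x,x')=0$. The matrix $a$ is antisymmetric. We fix a number $a_0>0$ which is at least its operator norm.

Suppose that $d(\bx,\bx')<\infty$. Let $\Lambda$ be the log-likelihood ratio between $\bx$ and $\bx'$, at an output drawn from $\prod_iQ_{x_i,x_i'}$. Then
\[
\sum_{\bm y}\min\{W^n(\bm y|\bx),W^n(\bm y|\bx')\}=e^{-nd(\bx,\bx')}\,\mathbb E\,e^{-|\Lambda|/2}.
\]
The variable $\Lambda$ has mean $na(\bx,\bx')$ and variance at most $Bn$. By Jensen's inequality, any code in which $\bx$ and $\bx'$ encode different messages satisfies
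\begin{equation}
-\frac1n\log\Pe\leq d(\bx,\bx')+\frac12|a(\bx,\bx')|+\frac B{\sqrt n}.
\label{eq:pair}
\end{equation}
We call the pair \emph{$\lambda$-balanced} if $|a(\bx,\bx')|\leq\lambda$. A real matrix is \emph{doubly non-negative} if it is positive semidefinite and has non-negative entries.

\begin{lemma}
\label{le:sym}
For every $\lambda>0$ there is an $\varepsilon>0$, depending only on $\lambda$ and $W$, with the following property. For every $n$ and every doubly non-negative matrix $K$ indexed by sequences in $\X^n$,
\[
\sum_{|a(\bx,\bx')|\leq\lambda}K(\bx,\bx')\geq\varepsilon\sum_{\bx,\bx'}K(\bx,\bx').
\]
\end{lemma}
\begin{IEEEproof}
We may assume $\lambda<a_0$. Let $b=a/a_0$, so that $|b(\bx,\bx')|\leq1$. Let $h(\bx,\bx')$ be the fraction of positions in which the two sequences agree. Choose an even $k$ with $\cos^k(\lambda/a_0)\leq1/(2k+2)$.

For real $|\tau|\leq k$, the $q\times q$ matrix $kI+\mathrm i\tau b$ is Hermitian and positive semidefinite. Averaging over the positions, the same is true of the matrix with entries $kh(\bx,\bx')+\mathrm i\tau b(\bx,\bx')$. By the Schur product theorem, positive semidefiniteness is preserved by entrywise exponentials and products. Omitting the arguments $(\bx,\bx')$, we obtain
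\[
\sum Ke^{kh}e^{\mathrm i\tau b}\geq0,\qquad|\tau|\leq k.
\]
Now expand $\cos^kb=2^{-k}\sum_j\binom kje^{\mathrm i(2j-k)b}$ and keep only the term $j=k/2$. This gives
\[
\sum Ke^{kh}\cos^kb\geq\frac1{k+1}\sum Ke^{kh}.
\]
By the choice of $k$, the pairs that are not $\lambda$-balanced contribute to the left side at most half of the right side. Since $1\leq e^{kh}\leq e^k$, we can take $\varepsilon=e^{-k}/(2k+2)$.
\end{IEEEproof}

\section{Derivation of the Bounds}
\label{sec:bound}

\subsection{A Spherical Bound for Balanced Pairs}
Among $e^{nR}$ unit vectors in $\mathbb R^n$, with $R$ small, two have an inner product of order at least $\sqrt{R/\log(1/R)}$ \cite{kl}. Our first step shows that if the vectors are attached to codewords, in any way, then the pair can be taken to be balanced. The weights in the proof are a Gaussian version of those in \cite{ag}.

\begin{lemma}
\label{le:sphere}
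Let $0<p\leq1/2$ and $\lambda>0$, and let $n$ be large enough in terms of $p$, $\lambda$ and $W$. Suppose that each of $M\geq(e/p)^{3pqn}$ sequences $\bx_m\in\X^n$ is assigned a unit vector $w_m\in\mathbb R^{qn}$. Then there are $m\neq m'$ with
\[
|a(\bx_m,\bx_{m'})|\leq\lambda,\qquad\ip{w_m}{w_{m'}}\geq\sqrt p.
\]
\end{lemma}
\begin{IEEEproof}
Put $\nu=qn$, $\alpha=\sqrt{p\nu}$ and $g_{mm'}=\ip{w_m}{w_{m'}}$. The functions
\[
\phi_m(\xi)=(2\pi)^{-\nu/4}e^{-\|\xi-2\alpha w_m\|^2/4}
\]
in $L^2(\mathbb R^\nu)$ have the Gram matrix $G_{mm'}=e^{\alpha^2(g_{mm'}-1)}$. Let $S=G^{1/2}$ and $K_{mm'}=S_{mm'}^2/M$. Then $K$ is doubly non-negative, and its entries sum to $\tr G/M=1$.

We first bound the average $\bar g=\sum K_{mm'}g_{mm'}$. Let $\Phi:\mathbb R^M\to L^2$ have columns $\phi_m$, and write $\Phi=US$ with $U$ a partial isometry onto the range of $\Phi$. Let $X_j$ be the diagonal matrix of the $j$-th coordinates of the $w_m$. Let $Y_j=U^\dagger\xi_jU$, where $\xi_j$ acts by multiplication. Gaussian integration gives
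\begin{align*}
SY_jS&=\Phi^\dagger\xi_j\Phi=\alpha(X_jG+GX_j),\\
\sum_j\|Y_jS\|_F^2&\leq\sum_{j,m}\|\xi_j\phi_m\|^2=M(\nu+4\alpha^2),
\end{align*}
where $\|\cdot\|_F$ is the Frobenius norm. Also, $\sum_j\|X_jS\|_F^2=M$.

The form $[X,Y]=\sum_j\tr(SX_jSY_j)$ is positive semidefinite on tuples of symmetric matrices. We have $[X,X]=M\bar g$, $[X,Y]=2\alpha M$, and
\[
[Y,Y]=2\alpha\sum_j\tr(X_jS\,SY_j)\leq2\alpha M\sqrt{\nu+4\alpha^2}.
\]
The inequality $[X,Y]^2\leq[X,X][Y,Y]$ thus gives
\begin{equation}
\bar g\geq\frac{2\alpha}{\sqrt{\nu+4\alpha^2}}\geq\frac2{\sqrt3}\sqrt p.
\label{eq:gbar}
\end{equation}

We next bound the weight of the diagonal. Expand $e^{\alpha^2g_{mm'}}$ in a power series and write $G=G_1+G_2$, where $G_1$ collects the terms of degree at most $\ell=\lfloor2\alpha^2\rfloor$. Both parts are positive semidefinite. The rank of $G_1$ is at most $\binom{\nu+\ell}\ell\leq(e/p)^{2p\nu}$. Chebyshev's inequality for a Poisson variable of mean $\alpha^2$ gives $\tr G_2\leq M/\alpha^2$. Moreover, $\tr G^{1/2}\leq\tr G_1^{1/2}+\tr G_2^{1/2}$, by the triangle inequality for the trace norm of $(G_1^{1/2}\;\,G_2^{1/2})$. Since $0\leq S_{mm}\leq1$,
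\begin{equation}
\tr K\leq\frac{\tr S}M\leq\sqrt{\frac{(e/p)^{2p\nu}}M}+\frac1\alpha,
\label{eq:diag}
\end{equation}
which tends to zero as $n\to\infty$.

Finally, for $t>0$, let $K'_{mm'}=K_{mm'}e^{t(g_{mm'}-\bar g)}$. This matrix is doubly non-negative, and its entries sum to at least $1$ by Jensen's inequality. By Lemma \ref{le:sym}, it puts weight at least $\varepsilon$ on $\lambda$-balanced pairs. By \eqref{eq:gbar}, it puts weight at most $e^{-t(2/\sqrt3-1)\sqrt p}$ on pairs with $g_{mm'}<\sqrt p$. Fix $t$, independently of $n$, so that this is less than $\varepsilon/2$. The diagonal has weight at most $e^t\tr K$, which is less than $\varepsilon/2$ for large $n$ by \eqref{eq:diag}. The required pair therefore exists.
\end{IEEEproof}

\subsection{The Plotkin Step}
Until Section \ref{sec:zero}, we assume that $W$ has positive capacity and $C_0=0$. Then $d$ is finite, and
\[
D=\max_Pd(P,P)>0,
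\]
where $P$ ranges over the input distributions. We call the maximizers \emph{optimal}. By \cite{sgb}, $E(0^+)=D$.

The expurgated bound \cite{gallager} states that, for every $P$ and $\rho\geq1$,
\[
E(R)\geq-\rho\log\sum_{x,x'}P(x)P(x')e^{-d(x,x')/\rho}-\rho R.
\]
Taking $P$ optimal and $\rho=R^{-1/2}$, we get
\begin{equation}
D-E(R)\leq B\sqrt R,\qquad R\leq1.
\label{eq:exp}
\end{equation}

For the converse, we work with the matrix
\[
N(x,x')=D-d(x,x').
\]
Its diagonal entries equal $D$, and it is \emph{copositive}, that is, $N(z,z)\geq0$ for all $z\geq0$. We call $z\geq0$ a \emph{zero} if $N(z,z)=0$. The zeros are the non-negative multiples of optimal distributions. Expanding $N(z+su,z+su)\geq0$ for small $s$ shows that every zero $z$ satisfies
\begin{equation}
N(z,u)\geq0\quad\text{for all }u\geq0.
\label{eq:kkt}
\end{equation}
It also shows that $N(z,x)=0$ for $x$ in the support of $z$, and that the restriction of $N$ to this support is positive semidefinite.

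Fix a small $R>0$ and any $\theta>\max\{0,D-E(R)\}$. Our goal is a lower bound on $\theta$. By \eqref{eq:pair}, for infinitely many $n$ there is a code with at least $e^{nR}$ codewords, in which any two codewords satisfy
\begin{equation}
N(\bx,\bx')\leq\theta+\tfrac12|a(\bx,\bx')|.
\label{eq:good}
\end{equation}
We set
\begin{equation}
p=\frac R{4q\log(1/R)}.
\label{eq:p}
\end{equation}
For small $R$ we have $3pq\log(e/p)<R$. So, for large $n$, Lemma \ref{le:sphere} applies to any subcode that is smaller than the code by at most a fixed polynomial factor in $n$.

The \emph{columns} of a set of codewords are the distributions of $x_1,\ldots,x_n$ when $\bx$ is uniform on the set. The next lemma is a form of Berlekamp's bound that keeps a constant fraction of the codewords. Its proof is an energy argument of the kind used in \cite{fk}.

\begin{lemma}
\label{le:plotkin}
There is an integer $L$, depending only on $\theta$ and $W$, with the following property. Every set $\mathcal C$ of at least $L$ codewords satisfying \eqref{eq:good} has a subset $\T$, with $|\T|\geq|\mathcal C|/L$, whose columns $\pi_i$ satisfy
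\[
\frac1n\sum_iN(\pi_i,\pi_i)\leq2\theta.
\]
\end{lemma}
\begin{IEEEproof}
Represent $\bx$ by the unit vector $u\in\mathbb R^{qn}$ obtained by concatenating the indicator vectors of its symbols and dividing by $\sqrt n$. Then $a(\bx,\bx')=\ip u{Au'}$, where $A$ is antisymmetric and has norm at most $a_0$. Let $\kappa=(\theta/2a_0)^2$. Choose a non-empty $\T\subseteq\mathcal C$ that maximizes $\|\mu\|^2+\kappa\log|\T|$, where $\mu$ is the mean of $u$ on $\T$. Comparison with $\mathcal C$ gives $|\T|\geq e^{-1/\kappa}|\mathcal C|$.

Split $\T$ into two parts, with relative sizes $r_1,r_2$ and means $\mu_1,\mu_2$. By maximality,
\begin{align*}
\sum_jr_j\|\mu_j-\mu\|^2&=\sum_jr_j\big(\|\mu_j\|^2-\|\mu\|^2\big)\\
&\leq\kappa\sum_jr_j\log\frac1{r_j}\leq\kappa.
\end{align*}
For any vector $f$, splitting by the sign of $\ip{u-\mu}f$ gives $\mathbb E|\ip{u-\mu}f|\leq\sqrt\kappa\,\|f\|$.

Now let $\bx,\bx'$ be independent and uniform on $\T$. Since $\ip\mu{A\mu}=0$,
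\[
a(\bx,\bx')=\ip{u-\mu}{Au'}+\ip\mu{A(u'-\mu)},
\]
and so $\mathbb E|a(\bx,\bx')|\leq2a_0\sqrt\kappa=\theta$. Averaging \eqref{eq:good},
\[
\frac1n\sum_iN(\pi_i,\pi_i)=\mathbb E\,N(\bx,\bx')\leq\frac{3\theta}2+\frac D{|\T|}.
\]
Any $L\geq e^{1/\kappa}\max\{1,2D/\theta\}$ will do.
\end{IEEEproof}

We apply the lemma to the whole code. In the next two subsections, $\T$ is the resulting subcode and $P_1,\ldots,P_n$ are its columns, so that
\begin{equation}
\frac1n\sum_iN(P_i,P_i)\leq2\theta.
\label{eq:columns}
\end{equation}

\subsection{Regular Channels}
For an optimal $P^*$, define the set of \emph{active} symbols
\[
\A(P^*)=\{x:d(x,P^*)=D\}=\{x:N(x,P^*)=0\}.
\]
It contains the support of $P^*$. We call the channel \emph{regular} if, for every optimal $P^*$, the restriction of $N$ to $\A(P^*)$ is the sum of a positive semidefinite matrix and a symmetric matrix with non-negative entries. This holds, in particular, if the active symbols are always just those in the support. Further sufficient conditions are given in Section \ref{sec:regular}.

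We claim that for every distribution $P$ there is an optimal $P^*$ with
\begin{equation}
P\big(\X\setminus\A(P^*)\big)\leq B\,N(P,P).
\label{eq:inactive}
\end{equation}
Each optimal $P^*$ has an open neighborhood in which $P\geq P^*/2$. There, writing $P=P^*/2+u$ with $u\geq0$, we get
\[
N(P,P)\geq N(P^*,u)=\sum_xP(x)N(P^*,x).
\]
By \eqref{eq:kkt}, this gives \eqref{eq:inactive} with a constant depending on $P^*$. Finitely many of these neighborhoods cover the compact set of optimal distributions. Outside their union $N(P,P)$ is bounded away from zero, and the claim follows.

Assume now that the channel is regular, and let $\A_i$ be the active set given by \eqref{eq:inactive} for $P=P_i$. In the decomposition of $N$ on $\A_i$, move the diagonal of the non-negative part into the positive semidefinite part. We obtain vectors $v_i(x)\in\mathbb R^q$ of norm $\sqrt D$ with
\[
N(x,x')\geq\ip{v_i(x)}{v_i(x')},\qquad x,x'\in\A_i.
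\]
For $x\notin\A_i$, let $v_i(x)$ be any vector of norm $\sqrt D$. Assign to each codeword the unit vector
\[
w(\bx)=\frac1{\sqrt{nD}}\big(v_1(x_1),\ldots,v_n(x_n)\big).
\]
By \eqref{eq:columns}, \eqref{eq:inactive} and Markov's inequality, at least half of the codewords in $\T$ have $x_i\notin\A_i$ in at most $B\theta n$ positions. Any two of them satisfy
\[
N(\bx,\bx')\geq D\ip{w(\bx)}{w(\bx')}-B\theta.
\]
Apply Lemma \ref{le:sphere} to these codewords with $\lambda=\theta$. For the resulting pair, \eqref{eq:good} gives $D\sqrt p-B\theta\leq2\theta$, that is, $\theta\geq c\sqrt p$. This holds for every $\theta>\max\{0,D-E(R)\}$. Together with \eqref{eq:exp} and \eqref{eq:p}, it proves the following.

\begin{theorem}
\label{th:regular}
For every regular DMC with positive capacity and $C_0=0$, there are $c,B>0$ such that, for all small enough $R>0$,
\[
c\sqrt{\frac R{\log(1/R)}}\leq E(0^+)-E(R)\leq B\sqrt R.
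\]
\end{theorem}

\subsection{General Channels}
Without regularity, $N$ is only known to be positive semidefinite on the supports of the zeros. Codewords may leave these supports in a fraction of positions of order $\sqrt\theta$, and neglecting those positions would lose the whole gain. We control them by a second use of Lemma \ref{le:plotkin}. This requires two facts about copositive matrices. The first is a variant of a known error bound for quadratic forms \cite{ls}.

\begin{lemma}
\label{le:zero}
For every distribution $P$ and every $t\geq0$, there is a zero $Z\leq P$ whose non-zero entries are at least $ct$, and such that
\[
\|P-Z\|_1\leq B\big(t+\sqrt{N(P,P)}\big).
\]
\end{lemma}
\begin{IEEEproof}
Fix a finite list of optimal distributions, one for each support that occurs. Start with $u=P$. As long as some member of the list is supported within the support of $u$, subtract from $u$ the largest multiple of it that keeps $u\geq0$. Each step shrinks the support. After at most $q$ steps we have $P=\sum_js_jZ_j+u$, where the $Z_j$ are in the list and the support of $u$ carries no optimal distribution. By compactness, $N(u,u)\geq c\|u\|_1^2$.

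By \eqref{eq:kkt}, all terms in the expansion of $N(P,P)$ are non-negative. So there is a constant $B_1$ such that, with $\delta=B_1\sqrt{N(P,P)}$, we have $\|u\|_1\leq\delta$, and $s_js_k\leq\delta^2$ whenever $N(Z_j,Z_k)>0$. The sum $Z$ of the terms $s_jZ_j$ with $s_j>t+\delta$ is therefore a zero, and it has the stated properties.
\end{IEEEproof}

\begin{lemma}
\label{le:split}
Let $\Su$ be the support of a zero, possibly empty. There are vectors $v(x)\in\mathbb R^q$, $x\in\X$, depending only on $\Su$, such that $N'(x,x')=N(x,x')-\ip{v(x)}{v(x')}$ has the following properties.
\begin{enumerate}
\item If $x\in\Su$, then $N'(x,x')\geq0$ for all $x'$, with equality for $x'\in\Su$.
\item Let $Z$ be a zero with support $\Su$, whose non-zero entries are at least $\eta>0$. Then, for every symbol $x$ and every distribution $\pi$,
\[
N'(x,\pi)\geq-B\Big(\frac{N(Z,\pi)}\eta+\sqrt{N(\pi,\pi)}\Big).
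\]
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Choose $v(s)$, $s\in\Su$, with Gram matrix equal to the restriction of $N$ to $\Su$. We write $v(z)=\sum_xz(x)v(x)$. If $z\geq0$ is supported in $\Su$ and $v(z)=0$, then $z$ is a zero, and so $N(x,z)\geq0$ for all $x$. By Farkas' lemma, for each $x\notin\Su$ there is a vector $v(x)$ in the span of the $v(s)$ with $\ip{v(x)}{v(s)}\leq N(x,s)$ for all $s\in\Su$. This proves 1).

For 2), Lemma \ref{le:zero} with $t=0$ gives a zero $z\leq\pi$ with $\|\pi-z\|_1\leq B\sqrt{N(\pi,\pi)}$. By \eqref{eq:kkt},
\[
N'(x,\pi)\geq-\ip{v(x)}{v(z)}-B\sqrt{N(\pi,\pi)}.
\]
Since $v(x)$ is a fixed combination of the $v(s)$, it suffices to bound $|\ip{v(s)}{v(z)}|$ for $s\in\Su$. This inner product is the difference of the non-negative numbers $N(s,z)$ and $N'(s,z)$. We have $\|v(Z)\|^2=N(Z,Z)=0$, and hence
\[
N'(Z,z)=N(Z,z)\leq N(Z,\pi),
\]
again by \eqref{eq:kkt}. Both numbers are thus at most $N(Z,\pi)/\eta$. The constants are uniform because there are finitely many sets $\Su$.
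\end{IEEEproof}

We return to the subcode $\T$. We may assume that $\theta$ is below a small constant, since otherwise there is nothing to prove for small $R$. Put $t=\theta^{1/3}$. Let $Z_i\leq P_i$ be the zero given by Lemma \ref{le:zero}, let $\Su_i$ be its support, and let $v_i$ and $N_i'$ be given by Lemma \ref{le:split}. Consider the non-negative quantities
\[
\beta(\bx)=\frac{|\{i:x_i\notin\Su_i\}|}n,\qquad\sigma(\bx)=\frac1n\sum_iN(Z_i,x_i).
\]
By Lemma \ref{le:zero} and \eqref{eq:columns}, the mean of $\beta$ on $\T$ is at most $B(t+\sqrt{2\theta})$. Since $N(P_i,P_i)\geq2N(Z_i,P_i-Z_i)=2N(Z_i,P_i)$, the mean of $\sigma$ is at most $\theta$. So there is a subset $\T'$, containing at least half of $\T$, on which
\[
\beta(\bx)\leq Bt,\qquad\sigma(\bx)\leq4\theta.
\]
By part 1) of Lemma \ref{le:split},
\begin{equation}
N(\bx,\bx')\geq g(\bx,\bx')+F(\bx,\bx'),
\label{eq:gF}
\end{equation}
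where
\begin{align*}
g(\bx,\bx')&=\frac1n\sum_i\ip{v_i(x_i)}{v_i(x_i')},\\
F(\bx,\bx')&=\frac1n\sum_{i:\,x_i\notin\Su_i}N_i'(x_i,x_i').
\end{align*}

We now show that $F$ is rarely very negative. Fix $\bx\in\T'$, and take any set of at least $L$ codewords in $\T'$. Lemma \ref{le:plotkin} gives a non-empty subset of it, with columns $\pi_i$. By part 2) of Lemma \ref{le:split} and the Cauchy--Schwarz inequality, the mean of $F(\bx,\cdot)$ on this subset is
\[
\frac1n\sum_{i:\,x_i\notin\Su_i}N_i'(x_i,\pi_i)\geq-B\Big(\frac\theta t+\sqrt{2\theta\beta(\bx)}\Big).
\]
Here we used that $\frac1n\sum_iN(Z_i,\pi_i)$ is the mean of $\sigma$ on the subset, and so is at most $4\theta$. The right side is at least $-\Delta$, where $\Delta=B\theta^{2/3}$. It follows that fewer than $L$ codewords $\bx'\in\T'$ have $F(\bx,\bx')<-\Delta$.

These exceptional pairs form a graph on $\T'$ of average degree less than $2L$. It has an independent set containing a fraction at least $1/(2L+1)$ of $\T'$. The number $g(\bx,\bx)$ takes only polynomially many values, so at the cost of a polynomial factor we can also make it constant. Its value is at least $D(1-\beta(\bx))\geq D/2$.

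Apply Lemma \ref{le:sphere} to the remaining codewords, with $\lambda=\theta$ and with the normalized vectors $(v_1(x_1),\ldots,v_n(x_n))$. We find a $\theta$-balanced pair with $g\geq D\sqrt p/2$ and $F\geq-\Delta$. By \eqref{eq:good} and \eqref{eq:gF},
\[
\frac D2\sqrt p\leq2\theta+B\theta^{2/3},
\]
so that $\theta\geq cp^{3/4}$. This proves \eqref{eq:intro}.

\begin{theorem}
\label{th:general}
For every DMC with positive capacity and $C_0=0$, there is a $c>0$ such that, for all small enough $R>0$,
\[
E(R)\leq E(0^+)-c\left(\frac R{\log(1/R)}\right)^{3/4}.
\]
In particular, $(E(R)-E(0^+))/R\to-\infty$ as $R\to0$.
\end{theorem}

\subsection{Channels with a Zero-Error Capacity}
\label{sec:zero}
Let now $W$ be arbitrary. Following \cite{dalai14}, a representation of degree $\rho\geq1$ is a family of unit vectors $\psi_x$ with $|\ip{\psi_x}{\psi_{x'}}|\leq e^{-d(x,x')/\rho}$. For a distribution $Q$, let
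\[
\vartheta_+(\rho,Q)=\inf\sum_xQ(x)\log\frac1{|\ip{\psi_x}f|^2}.
\]
The infimum is over unit vectors $f$, called handles, and over representations with $\ip{\psi_x}{\psi_{x'}}\geq0$ for all $x,x'$. For a stochastic matrix $V$, let
\[
\vartheta_+(\rho,P,V)=\sum_xP(x)\vartheta_+(\rho,V(\cdot|x)).
\]
Apart from the sign constraint, these are the functions of \cite{dalai14}. Let $E(R,P)$ be the reliability function of constant composition codes whose compositions tend to $P$, and let $I(P,V)$ be the mutual information.

Suppose that $PV=P$ and $R>I(P,V)+\vartheta_+(\rho,P,V)$. For each $x$, choose a representation and a handle so that the average value $\vartheta$ is close to $\vartheta_+(\rho,P,V)$, and $R>I(P,V)+\vartheta$. After a small perturbation, no handle is orthogonal to a vector of its representation.

We proceed as in \cite{blahut,dalai14}. Averaging over a composition class gives a sequence $\bar\bx$ and a set $\T$ of at least $e^{n(R-I(P,V)-o(1))}$ codewords whose joint composition with $\bar\bx$ tends to $P(x)V(x'|x)$. In position $i$ we use the representation and the handle chosen for $\bar x_i$, and we take tensor products. This gives unit vectors $\bm\psi_{\bx}$ and $\bm f$ with
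\[
|\ip{\bm\psi_{\bx}}{\bm f}|^2\geq\gamma=e^{-n(\vartheta+o(1))},\qquad\bx\in\T.
\]
The Gram matrix $K$ of the $\bm\psi_{\bx}$ is doubly non-negative, and $K(\bx,\bx')\leq e^{-nd(\bx,\bx')/\rho}$. Choosing phases $\omega_{\bx}$ that align the vectors with $\bm f$, we get
\[
\sum_{\bx,\bx'}K(\bx,\bx')\geq\Big\|\sum_{\bx}\omega_{\bx}\bm\psi_{\bx}\Big\|^2\geq|\T|^2\gamma.
\]
The diagonal contributes only $|\T|$, and $|\T|\gamma\to\infty$. By Lemma \ref{le:sym}, for any $\lambda>0$ and large $n$, some $\lambda$-balanced pair of distinct codewords has $K(\bx,\bx')\geq\varepsilon\gamma/2$. Its distance is at most $\rho\vartheta+o(1)$. We insert this in \eqref{eq:pair}, and let $\lambda\to0$ and $\vartheta\to\vartheta_+(\rho,P,V)$.

\begin{theorem}
\label{th:zero}
Let $W$ be any DMC, $\rho\geq1$ and $PV=P$. If $R>I(P,V)+\vartheta_+(\rho,P,V)$, then
\[
E(R,P)\leq\rho\,\vartheta_+(\rho,P,V).
\]
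\end{theorem}

For channels that are not pairwise reversible, the bound on the distance alone gives twice this value (see \cite{dalai13}).

\section{Discussion of the Bounds}
\label{sec:analysis}

\subsection{Which Channels Are Regular}
\label{sec:regular}
We verify that Theorem \ref{th:regular} covers the three classes named in the Introduction. Below, $P^*$ is an optimal distribution with support $\Su$ and active set $\A$. For $z$ supported in $\A$, adding a multiple of $P^*$ to $z$ does not change $N(z,z)$.

\emph{Non-negative definite channels.} Here the matrix with entries $e^{-d(x,x')/\rho}$ is positive semidefinite for all $\rho\geq1$ \cite{jelinek}. Letting $\rho\to\infty$ gives $N(z,z)=-d(z,z)\geq0$ whenever the entries of $z$ sum to zero. Any $z$ supported in $\A$ can be brought to this form by adding a multiple of $P^*$. Hence $N$ is positive semidefinite on $\A$.

\emph{Channels with at most six inputs.} Adding a large multiple of $P^*$ shows that $N(z,z)\geq0$ for all $z\in\mathbb R^{\A}$ that are non-negative outside $\Su$. Minimize over the coordinates in $\Su$. This writes the restriction of $N$ to $\A$ as a positive semidefinite matrix plus a copositive Schur complement on $\A\setminus\Su$. Since $D>0$, we have $|\Su|\geq2$, and so $|\A\setminus\Su|\leq4$. By Diananda's theorem \cite{diananda}, a copositive matrix of order at most four is the sum of a positive semidefinite matrix and a non-negative one.

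\emph{Almost all channels.} Fix input and output alphabets of size at least two. We may assume that all entries of $W$ are positive. Suppose that $\Su$ is minimal among the supports of optimal distributions. Then $P^*$ is the only optimal distribution supported in $\Su$. Indeed, $N$ is positive semidefinite on $\Su$, so the line through two of them would contain one with a smaller support. Thus $P^*$ and $D$ are determined by the rows of $W$ indexed by $\Su$.

For $x\notin\Su$, the number $d(x,P^*)$ is a strictly convex function of the row $W(\cdot|x)$, and so it equals $D$ only on a null set. By Fubini's theorem, for Lebesgue almost every $W$ we have $\A=\Su$ for all optimal $P^*$ of minimal support. For such a $W$, let $P$ be any optimal distribution. Its support contains the support $\Su$ of one of these $P^*$. Since $N$ is positive semidefinite on the support of $P$, we have $N(x,P^*)=0$ there. So $P$ is supported in $\A=\Su$, and $P=P^*$. Hence $W$ is regular.

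\subsection{The Elias Bound}
Bounds of the Elias type \cite{blahut,bd} involve an auxiliary variable $U$ with $I(U;X)\leq R$, and the average of $d(P_{X|U},P_{X|U})$. If $X$ has an optimal distribution $P^*$, this average equals
\[
D-\mathbb E\,N(P_{X|U}-P^*,P_{X|U}-P^*).
\]
By Pinsker's inequality, it is at least $D-BR$ for every choice of $U$. Theorem \ref{th:general} therefore improves on these bounds, and on the straight line bound, at all small positive rates and for every channel with positive capacity and $C_0=0$.

\subsection{Limitations}
Three gaps remain. The first is the factor $\sqrt{\log(1/R)}$ in Theorem \ref{th:regular}. For the binary symmetric channel, it reflects the gap between the Gilbert--Varshamov and linear programming bounds near relative distance $1/2$. To our knowledge, the recent improvements of the latter \cite{ag,barg} have not closed it. Second, we do not know whether the exponent $1/2$ also holds for channels that are not regular. Third, when $C_0>0$, Theorem \ref{th:zero} is only an upper bound. It does not determine the limit of $E(R)$ at $C_0$, and its proof does not extend to representations with inner products of both signs.

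\end{document}
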